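\documentclass[runningheads]{llncs}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,braket}
\usepackage[hidelinks]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The Optimal Number of Shots for Wire Cutting with Non-Maximally Entangled States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Wire cutting moves a quantum state between two devices at the price of additional shots, and shared entanglement lowers this price.
The best known cuts multiply the number of shots by $(2/f-1)^2$, where $f$ is the largest overlap with a maximally entangled state that the devices can reach deterministically.
We show that this factor is not optimal, and we determine the optimum for every pure resource state and every number of wires.
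The optimal cut measures the resource first and weights each shot according to the outcome.
Its overhead is the value of a semidefinite program, which we solve explicitly for one wire.
For $n$ wires and $n$ partially entangled pairs the saving is exponential in $n$, because the R\'enyi entropy of order $1/3$ replaces that of order $1/2$.
Without classical communication we obtain the optimum in closed form. Even with no entanglement it is $8^n+4^n-2^n$ rather than $16^n$.
A matching lower bound covers all adaptive and biased estimators that treat the rest of the circuit as a black box.
\end{abstract}

\section{Introduction}
A computation that is too large for one quantum device can be spread over several, provided that the wires between them can be realized.
Teleportation realizes a wire exactly but consumes a maximally entangled pair~\cite{Bennett1993}.
Wire cutting needs no entanglement, but it reproduces only expectation values and requires more shots~\cite{Brenner2023,Peng2020}.

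Bechtold et al.~\cite{Bechtold2023} connected the two techniques by means of \emph{non-maximally entangled (NME)} states $\ket{\Phi^k}\propto\ket{00}+k\ket{11}$.
Their cut multiplies the number of shots by $(3-4k/(1+k^2))^2$.
They later lowered this factor to $\kappa^2$ with $\kappa=2/f-1$, where $f$ is the best overlap with a maximally entangled state reachable by local operations and classical communication (LOCC).
They proved this optimal among decompositions into LOCC channels, for one wire~\cite{Bechtold2024a} and for joint cuts~\cite{Bechtold2024b}.
Without communication, the optimal decomposition of $n$ wires has the factor $16^n$~\cite{Brenner2023}.

These cuts give every shot a weight of the same magnitude.
A measurement of an NME state, however, sometimes leaves more entanglement than there was before and sometimes less, and the outcome tells which.
Shots of the first kind should count for more.
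This work finds the best way to use that freedom, with one resource state per shot as before.
We write $S$ for the resulting factor in the number of shots and prove the following.
\begin{enumerate}
\item For every resource state, $S$ is the exact shot complexity of black-box wire cutting (Theorem~\ref{thm:shots}).
\item $S=\kappa^2$ holds only if no local filter can raise the overlap above $f$. For one wire, $S<\kappa^2$ for every entangled two-qubit state that is not locally Bell diagonal (Theorem~\ref{thm:when}, Corollary~\ref{cor:when}).
\item For every pure resource, $S$ is the value of a semidefinite program that also yields the optimal cut (Theorems~\ref{thm:sdp} and~\ref{thm:qubit}).
\item For $n$ wires and $n$ copies of $\ket{\Phi^k}$, the growth factor per wire falls from $4(1+k^2)^2/(1+k)^4$ to $4(1+k^2)/(1+k^{2/3})^3$, which is optimal (Theorem~\ref{thm:const}, Corollaries~\ref{cor:pairs} and~\ref{cor:rate}).
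\item Without communication, the optimum has a closed form for every pure resource of at most $n$ qubits per side (Theorem~\ref{thm:lo}).
\end{enumerate}

Section~\ref{sec:prelim} fixes the model and collects known facts, and Section~\ref{sec:approach} derives the results.
Section~\ref{sec:compare} compares the overheads on examples.
Earlier work is discussed in Section~\ref{sec:related}, and Section~\ref{sec:conclusion} closes with open questions.

\section{Preliminaries}\label{sec:prelim}
We cut $n$ parallel wires and put $d=2^n$.
The sender holds the input $A$ and the receiver produces the output $C$, both of dimension $d$.
They share a finite-dimensional resource state $\rho$ on $BB'$, where $B$ belongs to the sender.
We write $\Phi$ for the projector onto $\ket{\Phi}=d^{-1/2}\sum_j\ket{jj}$.

\subsection{Wire cutting}
An \emph{instrument} is an LOCC protocol with finitely many rounds and outcomes $x$ that acts on the input and one copy of $\rho$.
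It defines completely positive maps $\mathcal E_x$ from $A$ to $C$ whose sum is a channel.
A \emph{cut} is an instrument together with real weights $w_x$ such that
\begin{equation}\label{eq:cut}
\sum_x w_x\,\mathcal E_x=\Id .
\end{equation}
Multiplying the final measurement result of the circuit by $w_x$ then gives an unbiased estimator.
For results in $[-1,1]$, its variance is at most the \emph{cost}
\[
\max_{\varphi}\sum_x w_x^2\Tr[\mathcal E_x(\varphi)],
\]
where $\varphi$ ranges over input states.
The \emph{shot overhead} $S(\rho)$ is the infimum of the cost over all cuts.
We define $S_{\mathrm{LO}}(\rho)$ in the same way for local instruments with shared randomness, whose outcomes meet only in postprocessing.

A quasiprobability decomposition $\Id=\sum_i c_i\mathcal F_i$ is a cut with weights $\pm\sum_i|c_i|$, so its cost is $(\sum_i|c_i|)^2$.
Thus $S$ is directly comparable to the squared overheads in the literature.

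Let an instrument act on half of $\Phi_{EA}$, where $E$ is a reference system.
We denote the probability of $x$ by $p_x$, the overlap of the resulting state on $EC$ with $\Phi$ by $F_x$, and put $e_x=1-F_x$.
We call $F_x$ the \emph{fidelity} of the outcome.
Outcomes with $p_x=0$ are dropped, and $\E$ and $\Var$ refer to $p$.
Taking suprema over instruments, we define
\[
f=\sup\E F,\qquad f^*=\sup\max_xF_x,\qquad \kappa=2/f-1 .
\]
Here $\kappa$ is the optimal overhead for decompositions into LOCC channels~\cite{Bechtold2024a,Bechtold2024b,Yuan2024}.

\subsection{Non-maximally entangled states}
The \emph{spectrum} $\lambda$ of a pure state $\psi$ is the decreasing list of its squared Schmidt coefficients, padded with zeros.
The state $\ket{\Phi^k}$ with $0\le k\le1$ has spectrum $(1,k^2)/(1+k^2)$.
We write $\lambda\prec\mu$ if each partial sum of $\lambda$ is at most that of $\mu$.
By the theorem of Jonathan and Plenio~\cite{Jonathan1999}, LOCC can turn $\psi$ into pure states of spectra $\mu_x$ with probabilities $p_x$ if and only if $\lambda\prec\sum_xp_x\mu_x$.

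Any instrument can be \emph{refined}, by recording all Kraus operators and measuring all discarded systems.
For a pure resource the states on $EC$ are then pure. Their spectra $\mu_x$ have at most $d$ nonzero entries and satisfy
\begin{equation}\label{eq:jp}
\lambda\prec\sum_xp_x\mu_x,\qquad F_x\le\frac1d\Big(\sum_{j=1}^d\sqrt{\mu_{x,j}}\Big)^2 .
\end{equation}
Refinement preserves $\E F$ and does not decrease the mean of any convex function of $F$.
If the Schmidt rank is at most $d$, then $f=(\sum_j\sqrt{\lambda_j})^2/d$~\cite{Vidal2000}.

A larger Schmidt rank is reduced as in~\cite{Vidal2000}.
Let $c_l=\sum_{j>l}\lambda_j/(d-l)$, and let $l\in\{0,\dots,d-1\}$ be the least index with $\lambda_{l+1}\le c_l$.
Put $\hat\lambda=(\lambda_1,\dots,\lambda_l,c_l,\dots,c_l)$, with $d$ entries.
This list is decreasing and $\lambda\prec\hat\lambda$.
If a spectrum $\mu$ with $d$ entries satisfies $\lambda\prec\mu$, then $\hat\lambda\prec\mu$.
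Indeed, the partial sums of $\mu$ are concave, while those of $\hat\lambda$ agree with those of $\lambda$ up to $l$ and are linear afterwards.
In particular, $\hat\lambda=\lambda$ if the rank is at most $d$.

\subsection{Quantum teleportation}
Standard teleportation through a state $\chi$ on $\mathbb C^d\otimes\mathbb C^d$ is a channel of fidelity $\Tr[\Phi\chi]$~\cite{Horodecki1999}.
We also use the \emph{flip}, which measures the input in the computational basis and, on outcome $j$, prepares $\ket{j+1\bmod d}$.
It has fidelity $0$ and needs no entanglement.
For one wire it is the negative term in the cut of Harada et al.~\cite{Harada2023}.

The sender can run any instrument on half of a locally prepared copy of $\Phi$.
With probability $p_x$ the devices then share a state of overlap $F_x$ and have not yet touched the real input.
They can therefore decide, depending on $x$, whether to teleport or to flip.

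\section{Approach}\label{sec:approach}
With communication, our cuts have three steps.
The devices measure the resource, then teleport or flip, and finally weight the result by an affine function of the fidelity they obtained.
We first reduce the problem to two moments of this fidelity, and then optimize the measurement.

\subsection{The shot overhead of an arbitrary resource}
\begin{lemma}\label{lem:moments}
Every cut satisfies
\begin{equation}\label{eq:constraints}
\E w=\E[wF]=1
\end{equation}
and has cost at least $\E w^2$.
Conversely, any instrument with weights satisfying \eqref{eq:constraints} yields a cut of cost $\E w^2$.
Moreover,
\begin{equation}\label{eq:minimax}
\frac1S=\sup\,\min_{t\in\mathbb R}\E(1-te)^2=\min_{t\in[1,2]}\sup\,\E(1-te)^2 ,
\end{equation}
where the suprema run over instruments.
The same statements hold without communication.
\end{lemma}
\begin{proof}
Applying \eqref{eq:cut} to half of $\Phi$ gives \eqref{eq:constraints}, and the maximally mixed input gives the bound on the cost.
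For the converse, let the sender first apply a random Clifford unitary $U$, and let the receiver apply $U^\dagger$ at the end.
The Clifford group is a 2-design, so this turns $\mathcal E_x$ into $p_x(F_x\Id+e_x\mathcal D)$.
Here $\mathcal D$ is the channel with Choi state $(I-\Phi)/(d^2-1)$.
Now \eqref{eq:constraints} implies \eqref{eq:cut}, and the outcome probabilities no longer depend on the input.

Fix an instrument and let $v=\min_t\E(1-te)^2$, attained at $t^*$.
Condition \eqref{eq:constraints} gives $\E[w(1-t^*e)]=1$, so $v\,\E w^2\ge1$ by the Cauchy--Schwarz inequality.
Since $\E[e(1-t^*e)]=0$, the weights $w=(1-t^*e)/v$ satisfy \eqref{eq:constraints} with $\E w^2=1/v$ whenever $v>0$.
This proves the first equality in \eqref{eq:minimax}.

The function $\E(1-te)^2$ is convex in $t$ and affine in the pair $(\E e,\E e^2)$.
These pairs form a convex set, because instruments can be mixed.
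By the minimax theorem, the last expression in \eqref{eq:minimax} equals $\sup\min_{t\in[1,2]}\E(1-te)^2$.
It remains to show that restricting $t$ does not raise this supremum.
If $e\equiv0$ the function is constant, and otherwise $t^*=\E e/\E e^2\ge1$.

Without communication, the average state on $EC$ has the form $I/d\otimes\sigma$. Hence
\begin{equation}\label{eq:nosignal}
\E F=1/d^2
\end{equation}
and $t^*\le1/\E e\le4/3$.

With communication, suppose that $t^*>2$.
The restricted minimum is then $\E(1-2e)^2\le1$.
The flip has $t^*=1$ and value $1$ at $t=2$.
Some mixture of the two instruments therefore has $t^*=2$, and its unrestricted minimum is at least the restricted minimum of the original instrument. \qed
\end{proof}

The definition of $S$ assumes an unbiased, linear estimator.
We next show that nothing is lost by this assumption.
Let the rest of the circuit be an unknown state $\omega_{EA}$ and an unknown observable $O_{EC}$ with $\|O\|\le1$.
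The goal is to estimate $\Tr[O\omega]$, where $C$ is identified with $A$.
In each of $N$ shots, the devices receive fresh copies of $\omega$ and $\rho$, and apply an instrument that may depend on all earlier data.
They learn its outcome and the result $b=\pm1$ of the measurement $\{(I\pm O)/2\}$.
They do not act on $E$ and keep no quantum memory between shots.
Let $\epsilon_N$ be the smallest worst-case root-mean-square error over all such strategies and all estimators.

\begin{theorem}\label{thm:shots}
For every resource state and every $N\ge1$,
\[
\frac1{\sqrt{N/S}+\pi}\le\epsilon_N\le\sqrt{S/N}.
\]
The same holds for $S_{\mathrm{LO}}$ if there is no communication within a shot.
Thus error $\epsilon<1/\pi$ requires $S(1/\epsilon-\pi)^2$ shots, and $S/\epsilon^2+1$ shots suffice.
\end{theorem}
\begin{proof}
Averaging $w_xb$ over the shots gives the upper bound.
For the lower bound, let $t\in[1,2]$ attain the minimum on the right of \eqref{eq:minimax}.
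Take $\omega=\Phi$ and $O=\theta\,(I-t(I-\Phi))$ with $|\theta|\le\delta<1$.
Then $\|O\|\le1$ and $\Tr[O\omega]=\theta$.

Given the earlier data, the distribution of $x$ does not depend on $\theta$, and $b$ has conditional mean $\theta(1-te_x)$.
Since $|1-te_x|\le1$, the Fisher information of one shot is
\[
\E\,\frac{(1-te)^2}{1-\theta^2(1-te)^2}\le\frac1{S(1-\delta^2)} .
\]
By the chain rule, all the data carry information at most $N/(S(1-\delta^2))$.

The van Trees inequality~\cite{Gill1995} bounds the Bayesian mean squared error of any estimator below by $1/(\bar{\mathcal I}+\mathcal J)$.
Here $\bar{\mathcal I}$ is the mean Fisher information of the data, and $\mathcal J$ is that of a smooth prior vanishing at the endpoints.
The prior $\delta^{-1}\cos^2(\pi\theta/2\delta)$ has $\mathcal J=\pi^2/\delta^2$.
Choosing $\delta^2=\pi/(\pi+\sqrt{N/S})$ gives $\bar{\mathcal I}+\mathcal J\le(\sqrt{N/S}+\pi)^2$. \qed
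\end{proof}

We can now say exactly when the known overhead can be lowered.

\begin{theorem}\label{thm:when}
For every resource state,
\[
\max\{1/f,\ (2/f^*-1)^2\}\le S\le\kappa^2 ,
\]
and $S=\kappa^2$ if and only if $f^*=f$.
\end{theorem}
\begin{proof}
Taking $t=1$ in \eqref{eq:minimax} gives $1/S\le\sup\E F^2\le f$.
Taking $t=2/(2-f^*)$ gives $|1-te_x|\le f^*/(2-f^*)$ for every outcome, which is the second lower bound.

Let $V(t)=\sup\E(1-te)^2$.
The flip shows that $V(t)\ge(t-1)^2$.
Instruments with a single outcome show that $V(t)\ge(1-t(1-f))^2$.
Both bounds equal $\kappa^{-2}$ at $t_0=2/(2-f)$.
The first increases with $t$ and the second is nonincreasing on $[1,t_0]$, so $S\le\kappa^2$.
Equality follows if $f^*=f$.

If $f^*>f$, then $f<1$ and both monotonicities are strict. So $V(t)>\kappa^{-2}$ for $t\ne t_0$.
Take an outcome of fidelity greater than $f$, teleport when it occurs, and flip otherwise.
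At $t_0$ this outcome has $(1-t_0e)^2>\kappa^{-2}$, and the flip has exactly $\kappa^{-2}$.
Hence $V(t_0)>\kappa^{-2}$ too, and $S<\kappa^2$. \qed
\end{proof}

\begin{corollary}\label{cor:when}
(a) For a pure resource of Schmidt rank $r\le d$, we have $S<\kappa^2$ unless its nonzero Schmidt coefficients are equal.
(b) For one wire and an entangled two-qubit resource, pure or mixed, $S=\kappa^2$ if and only if both marginals are maximally mixed.
\end{corollary}
\begin{proof}
(a) Filtering reaches a maximally entangled state of rank $r$. So $f^*\ge r/d\ge(\sum_j\sqrt{\lambda_j})^2/d=f$, and the second inequality is strict unless the coefficients are equal.

(b) Let $\mathcal C$ be the concurrence, which is convex and an LOCC monotone.
The overlap of a two-qubit state with $\Phi$ is at most $(1+\mathcal C)/2$~\cite{Verstraete2002}.
Entangled states with maximally mixed marginals are Bell diagonal up to local unitaries, and they attain this bound after such unitaries.
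The supremum $\mathcal C^*$ of the concurrence under local filtering is attained at such a state, possibly in a limit.
It equals $\mathcal C(\rho)$ exactly when $\rho$ has maximally mixed marginals~\cite{Kent1999,Verstraete2001}.
Hence $f^*=(1+\mathcal C^*)/2$ and $f\le(1+\mathcal C(\rho))/2$, so $f^*=f$ exactly in that case. \qed
\end{proof}

\subsection{The optimal cut for pure states}
Let $u=d^{-1/2}(1,\dots,1)^T$.

\begin{theorem}\label{thm:sdp}
For a pure resource with spectrum $\lambda$, the overhead $S$ is the minimum of $\Tr Z+z$ over real symmetric $d\times d$ matrices $X,Y,Z$ and real $z$, subject to
\[
\begin{pmatrix}X&Y\\Y&Z\end{pmatrix}\succeq0,\qquad
\begin{pmatrix}1-\Tr X&1-\Tr Y\\1-\Tr Y&z\end{pmatrix}\succeq0,\qquad
X_{jj}\le\hat\lambda_j,\qquad u^TYu=1 .
\]
It is attained by a cut with at most $d+1$ weights and one-way communication.
\end{theorem}
\begin{proof}
\emph{Every cut gives a feasible point.}
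Refine the cut, keeping its weights.
By \eqref{eq:jp}, $\hat\lambda\prec\sum_xp_x\mu_x$.
Hence $\hat\lambda=\sum_{x,\sigma}r_\sigma p_x\,\sigma(\mu_x)$ for some distribution $r$ on permutations $\sigma$.
Let $v_{x\sigma}$ be the entrywise square root of $\sigma(\mu_x)$, which is a unit vector.
The number $\vartheta_x=F_x/(u^Tv_{x\sigma})^2$ does not depend on $\sigma$ and lies in $[0,1]$ by \eqref{eq:jp}. Put
\[
(X,Y,Z)=\sum_{x,\sigma}r_\sigma p_x\vartheta_x\,(1,w_x,w_x^2)\,v_{x\sigma}v_{x\sigma}^T,
\qquad z=\E[(1-\vartheta)w^2].
\]
By \eqref{eq:constraints}, we have $u^TYu=1$ and $1-\Tr Y=\E[(1-\vartheta)w]$. Also $1-\Tr X=\E[1-\vartheta]$.
Both block matrices are therefore sums of positive semidefinite terms.
Finally, $X_{jj}\le\hat\lambda_j$ and $\Tr Z+z=\E w^2$.

\emph{Every feasible point gives a cut.}
Positivity implies that the range of $Y$ lies in that of $X$, and that $Z\succeq YX^{-1}Y$, with inverses taken on the range of $X$.
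Diagonalize $X^{-1/2}YX^{-1/2}=\sum_xw_xg_xg_x^T$ in an orthonormal basis of this range, and put $v_x=X^{1/2}g_x$. Then
\[
\sum_xv_xv_x^T=X,\qquad\sum_xw_xv_xv_x^T=Y,\qquad\sum_xw_x^2\|v_x\|^2=\Tr[YX^{-1}Y]\le\Tr Z .
\]
The devices first convert the resource deterministically to $\sum_j\hat\lambda_j^{1/2}\ket{jj}$, which needs only one-way communication.
The sender then measures with the Kraus operators $K_x=\operatorname{diag}(v_{x,j}/\hat\lambda_j^{1/2})$, where $0/0=0$.
Since $\sum_xK_x^2=\operatorname{diag}(X_{jj}/\hat\lambda_j)\preceq I$, one further outcome $0$ completes the measurement.

On outcome $x\ne0$ the devices teleport, so $p_x=\|v_x\|^2$ and $p_xF_x=(u^Tv_x)^2$.
On outcome $0$, which has probability $p_0=1-\Tr X$, they flip and use the weight $(1-\Tr Y)/p_0$.
If $p_0=0$, the second constraint forces $\Tr Y=1$ and this outcome is dropped.
Now \eqref{eq:constraints} holds and $\E w^2\le\Tr Z+z$, so Lemma~\ref{lem:moments} gives the cut.
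The minimum exists because the sublevel sets of the program are compact. \qed
\end{proof}

For one wire and the resource $\ket{\Phi^k}$, two weights suffice.
Given $\ell\in(k,1)$, the sender applies the filter $\operatorname{diag}(k/\ell,1)$ to her half.
On success the devices share $\ket{\Phi^\ell}$ and teleport, and otherwise they flip.
The success probability and the fidelity on success are
\[
q=\frac{k^2(1+\ell^2)}{\ell^2(1+k^2)},\qquad F=\frac{(1+\ell)^2}{2(1+\ell^2)} .
\]
Condition \eqref{eq:constraints} fixes the weights as $1/(qF)$ and $-(1-F)/((1-q)F)$.

\begin{theorem}\label{thm:qubit}
Let $0<k<1$, and let $\ell\in(k,1)$ solve
\begin{equation}\label{eq:ell}
k^2=\frac{2c\,\ell^2}{2c+(1+\ell)(1-\ell)^2},\qquad\text{where }c=1-\ell+2\ell^2 .
\end{equation}
Then this cut is optimal, and
\[
S(\Phi^k)=\frac1{qF^2}+\frac{(1-F)^2}{(1-q)F^2}.
\]
\end{theorem}
\begin{proof}
The right side of \eqref{eq:ell} is continuous in $\ell$, runs from $0$ to $1$, and is below $\ell^2$ on $(0,1)$. So a solution exists.
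Put $\tau=cF/(2+2\ell^2)$. Then
\begin{equation}\label{eq:tau}
F-\tau=\frac{F(1+\ell)}{2(1+\ell^2)},\qquad F-2\tau=\frac{F\ell(1-\ell)}{1+\ell^2},
\end{equation}
and in particular $0<\tau<1/2$.
For $t=1/(1-\tau)$ we have $1-te_x=t(F_x-\tau)$.

Describe a two-qubit spectrum by its smaller entry $\beta$, and write $\beta_k=k^2/(1+k^2)$.
The fidelity bound in \eqref{eq:jp} is $\frac12+\sqrt{\beta(1-\beta)}$.
The function
\[
G(\beta)=\big(\tfrac12+\sqrt{\beta(1-\beta)}-\tau\big)^2=(\tfrac12-\tau)^2+(1-2\tau)\sqrt{\beta(1-\beta)}+\beta(1-\beta)
\]
is concave and increasing on $[0,\frac12]$.
Let $T$ be its tangent at $\beta_\ell$. By \eqref{eq:tau},
\[
T(0)=(F-\tau)^2-(F-\tau)\frac{\ell(1-\ell^2)}{1+\ell^2}=(F-\tau)^2-F(F-2\tau)=\tau^2 .
\]
So each outcome of a refined instrument, with smaller spectral entry $\beta(x)$, satisfies
\[
(F_x-\tau)^2\le\max\{\tau^2,G(\beta(x))\}\le T(\beta(x)).
\]
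By \eqref{eq:jp} the mean of $\beta(x)$ is at most $\beta_k$. Hence $\E(1-te)^2\le t^2T(\beta_k)$ for every instrument.

Our instrument attains this bound, because $q\beta_\ell=\beta_k$.
By \eqref{eq:minimax}, it is optimal if $t$ is its own minimizer, that is, if $q(1-F)(F-\tau)=(1-q)\tau$.
We have $q/(1-q)=k^2(1+\ell^2)/(\ell^2-k^2)$ and $1-F=(1-\ell)^2/(2+2\ell^2)$.
The condition thus reads $k^2/(\ell^2-k^2)=2c/((1+\ell)(1-\ell)^2)$, which is \eqref{eq:ell}. \qed
\end{proof}

\begin{remark}
Filtering helps even if all weights must have the same magnitude.
Choose $\ell\in(k,1)$ with $k^2=2\ell^2/(2+(1-\ell)^2)$ instead.
Then $q=1/(2-F)$, and the weights are $\pm\kappa(\Phi^\ell)$ with $\kappa(\Phi^\ell)<\kappa(\Phi^k)$.
However, \eqref{eq:constraints} forces $\max_x|w_x|\ge1/f>\kappa/2$ for every cut.
Weights of equal magnitude can therefore save at most a factor of $4$ in shots.
\end{remark}

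\subsection{Many wires}
Larger savings come from weights of very different sizes.
Suppose that a measurement of the resource leaves, with probability $P_j$, a state of overlap $F_j>0$ with $\Phi$.
Put $\kappa_j=2/F_j-1$ and $\Sigma=\sum_jP_j\kappa_j^{-2}$.
On outcome $j$, teleport with probability $1/(2-F_j)$ and weight $1/(\kappa_j\Sigma)$. Otherwise flip, with the opposite weight.
Given $j$, both $w$ and $wF$ have mean $\kappa_j^{-2}/\Sigma$.
So \eqref{eq:constraints} holds and $\E w^2=1/\Sigma$, which gives
\begin{equation}\label{eq:herald}
\frac1S\ge\sum_jP_j\kappa_j^{-2}\ge\frac14\sum_jP_jF_j^2 .
\end{equation}
This determines $S$ up to a universal constant.

\begin{theorem}\label{thm:const}
For a pure resource with spectrum $\lambda$, let $M=\sum_j(\min\{j,d\}-\frac12)^2\lambda_j$. Then
\[
\frac1{\pi^2}\cdot\frac{d^2}{M}\le S\le\frac43\cdot\frac{d^2}{M}.
\]
\end{theorem}
\begin{proof}
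For the lower bound we use Landau's form of Carlson's inequality~\cite{Carlson1934}, and recall its proof.
For a spectrum $\mu$, let $s^2=\sum_j(j-\frac12)^2\mu_j$.
The Cauchy--Schwarz inequality gives
\[
\Big(\sum_j\sqrt{\mu_j}\Big)^2\le\sum_j\mu_j\frac{s^2+(j-\frac12)^2}{s}\cdot\sum_{j=1}^\infty\frac{s}{s^2+(j-\frac12)^2}=2s\cdot\frac\pi2\tanh(\pi s)\le\pi s .
\]
By \eqref{eq:jp}, each outcome of a refined instrument has $F_x^2\le\pi^2d^{-2}\sum_{j\le d}(j-\frac12)^2\mu_{x,j}$.
The coefficients in $M$ are nondecreasing in $j$, and the tail sums of $\sum_xp_x\mu_x$ are at most those of $\lambda$.
Hence $\E F^2\le\pi^2M/d^2$, and $t=1$ in \eqref{eq:minimax} gives the bound.

For the upper bound we use the measurement of Lo and Popescu~\cite{Lo2001}.
Its Kraus operators are $\sqrt{\lambda_j-\lambda_{j+1}}\sum_{i\le j}\lambda_i^{-1/2}\ket i\!\bra i$.
With probability $P_j=j(\lambda_j-\lambda_{j+1})$ it leaves a maximally entangled state of rank $j$.
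If $j>d$, this state is converted deterministically to $\Phi$. So $F_j=\min\{j,d\}/d$.

Put $\phi(j)=j\kappa_j^{-2}$ and $\phi(0)=0$.
Summation by parts in \eqref{eq:herald} gives $1/S\ge\sum_j\lambda_j(\phi(j)-\phi(j-1))$.
For $j\le d$ we have $\phi(j)=j^3/(2d-j)^2$, so
\[
\phi(j)-\phi(j-1)\ge\frac{j^3-(j-1)^3}{4d^2}\ge\frac{3(j-\frac12)^2}{4d^2}.
\]
For $j>d$ the difference is $1$. Thus $1/S\ge3M/(4d^2)$. \qed
\end{proof}

To evaluate $M$ on product states we use Ar\i kan's inequality~\cite{Arikan1996}.
Let $H_\alpha$ be the R\'enyi entropy in bits.
Since $j\le\sum_i(\lambda_i/\lambda_j)^{1/(1+s)}$ for $s\ge0$,
\begin{equation}\label{eq:arikan}
\sum_jj^s\lambda_j\le\Big(\sum_j\lambda_j^{1/(1+s)}\Big)^{1+s}=2^{sH_{1/(1+s)}(\lambda)} .
\end{equation}

\begin{corollary}\label{cor:pairs}
For $n$ wires and $n$ copies of $\ket{\Phi^k}$,
\[
\frac{\gamma^n}{\pi^2}\le S\le4(n+1)^2\gamma^n,\qquad\gamma=\frac{4(1+k^2)}{(1+k^{2/3})^3}.
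\]
The upper bound is achieved with a number of gates polynomial in $n$.
For $0<k<1$, the ratio $\kappa^2/S$ grows exponentially with $n$.
\end{corollary}
\begin{proof}
Let $(\lambda_1,\lambda_2)$ be the spectrum of one pair, so that $\gamma=4/(\lambda_1^{1/3}+\lambda_2^{1/3})^3$.
The lower bound follows from Theorem~\ref{thm:const} and \eqref{eq:arikan} with $s=2$.

For the upper bound, the sender measures the Hamming weight $j$ of her halves, as in~\cite{Bennett1996}.
Then $P_j=\binom nj\lambda_1^{n-j}\lambda_2^j$, and the remaining state has overlap $F_j=\binom nj/2^n$ with $\Phi$ without any further processing.
Put $a_j=\binom nj\lambda_1^{(n-j)/3}\lambda_2^{j/3}$.
By \eqref{eq:herald} and convexity,
\[
\frac1S\ge\frac{\sum_ja_j^3}{4^{n+1}}\ge\frac{(\sum_ja_j)^3}{4^{n+1}(n+1)^2}=\frac{\gamma^{-n}}{4(n+1)^2}.
\]
The cut consists of this measurement, a random Clifford unitary and its inverse, and either $n$ standard teleportations or a flip.

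Finally, $\kappa^2\ge f^{-2}=(4(1+k^2)^2/(1+k)^4)^n$.
This base exceeds $\gamma$, since H\"older's inequality gives $(1+k)^4<(1+k^2)(1+k^{2/3})^3$ for $0<k<1$. \qed
\end{proof}

The exponent can be found for any ratio of wires to resource states.

\begin{corollary}\label{cor:rate}
Let $m$ copies of a pure state with spectrum $\lambda$ be used to cut $\lceil Wm\rceil$ wires, where $W>0$.
Put $g_a=\max_{0\le s\le a}s\,(W-H_{1/(1+s)}(\lambda))$. Then
\[
\lim_{m\to\infty}\frac{\log_2S}m=g_2,\qquad\liminf_{m\to\infty}\frac{\log_2\kappa^2}m\ge2g_1 .
\]
If the nonzero entries of $\lambda$ are not all equal and $W>H_1(\lambda)$, then $g_2<2g_1$.
If also $W\le H_1(Q_*)$ for the distribution $Q_*\propto\sqrt\lambda$, then $g_2=g_1$.
\end{corollary}
\begin{proof}
For $s\in[0,2]$ we have $\min\{j,d\}^2\le j^sd^{2-s}$.
So \eqref{eq:arikan} gives $M/d^2\le2^{-mg_2}$.

Conversely, consider a type class of size $L$ and total probability $P$.
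At least half of its members have position at least $L/2$ in the ordered spectrum, so $M\ge P\min\{L,d\}^2/32$.
For types approaching $Q$, we have $L=2^{mH_1(Q)+o(m)}$ and $P=2^{-mD(Q\|\lambda)+o(m)}$. Therefore
\[
\liminf\frac1m\log_2\frac M{d^2}\ge\max_Q\min_{0\le s\le2}\big[s(H_1(Q)-W)-D(Q\|\lambda)\big]=-g_2 .
\]
The last step uses the minimax theorem and the identity
\begin{equation}\label{eq:variational}
sH_{1/(1+s)}(\lambda)=\max_Q\,[sH_1(Q)-D(Q\|\lambda)],
\end{equation}
whose maximizer is $Q\propto\lambda^{1/(1+s)}$.
Theorem~\ref{thm:const} now gives the limit.

The Cauchy--Schwarz inequality gives $(\sum_{j\le d}\sqrt{\mu_j})^2\le(1+\ln d)\sum_jj\mu_j$.
By \eqref{eq:jp}, $f$ is at most $(1+\ln d)/d$ times the mean of $\min\{j,d\}$ under the spectrum of the $m$ copies.
With $\min\{j,d\}\le j^sd^{1-s}$ for $s\in[0,1]$ and \eqref{eq:arikan}, we obtain $f\le(1+\ln d)2^{-mg_1}$. The second bound follows from $\kappa\ge1/f$.

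If $W>H_1(\lambda)$, then $g_2$ is attained at some $s>0$.
For unequal entries, $H_\alpha$ decreases strictly in $\alpha$, so $g_2<s(W-H_{1/(1+s/2)})\le2g_1$.
By \eqref{eq:variational}, the function maximized in $g_a$ is concave and has slope $W-H_1(Q_*)$ at $s=1$.
This gives the last claim. \qed
\end{proof}

In the last regime, the number of shots falls from $\kappa^2$ to $\kappa^{1+o(1)}$.
No resource allows a larger power saving, since $S\ge1/f>\kappa/2$ by Theorem~\ref{thm:when}.

\subsection{Wire cutting without classical communication}
By \eqref{eq:constraints} and \eqref{eq:nosignal}, every cut without communication has a weight of magnitude at least $d^2$.
Weights of equal magnitude therefore cost at least $16^n$, whatever entanglement is shared.
Unequal weights change this.

\begin{theorem}\label{thm:lo}
For a pure resource of Schmidt rank at most $d$,
\[
S_{\mathrm{LO}}=1+\frac{(d^2-1)^2}{d\,h(\lambda)-1},\qquad h(\lambda)=\sum_{i,j}\frac{2\lambda_i\lambda_j}{\lambda_i+\lambda_j},
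\]
where the sum runs over the nonzero entries.
In particular, $S_{\mathrm{LO}}=d^3+d^2-d$ without entanglement, and $S_{\mathrm{LO}}=d^2$ for the resource $\Phi$.
\end{theorem}
\begin{proof}
We have $\min_t\E(1-te)^2=\Var F/((\E e)^2+\Var F)$.
By \eqref{eq:minimax} and \eqref{eq:nosignal}, it follows that
\[
S_{\mathrm{LO}}=1+\frac{(1-d^{-2})^2}{\sup\E F^2-d^{-4}} .
\]
So we must show that $\sup\E F^2=h(\lambda)/d^3$.
We may fix the shared randomness and refine the receiver's instrument.
Its outcome $y$, of probability $q_y$, then leaves a pure state $\chi$ on $BC$ with some spectrum $\mu=\mu_y$.

Condition on $y$, and let $\{\Pi_a\}$ be the sender's measurement on $AB$.
Outcome $a$ has probability $\Tr[\Pi_a\Gamma]$, where $\Gamma=I_A/d\otimes\chi_B$.
Since $\bra\Phi_{EC}\ket\Phi_{EA}\ket\chi_{BC}=\ket\chi_{BA}/d$, the product of its probability and its fidelity is $\Tr[\Pi_a\Delta]$, where $\Delta=\chi_{BA}/d^2$.
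In the Schmidt bases of $\chi$, define
\[
L=\frac1d\sum_{i,j}\frac{2\sqrt{\mu_i\mu_j}}{\mu_i+\mu_j}\ket{ii}\!\bra{jj}.
\]
Then $\Delta=(\Gamma L+L\Gamma)/2$, so $\Tr[\Pi_a\Delta]=\operatorname{Re}\Tr[\Pi_a\Gamma L]$.
As in Personick's bound~\cite{Personick1971}, the Cauchy--Schwarz inequality gives
\[
\sum_a\frac{\Tr[\Pi_a\Delta]^2}{\Tr[\Pi_a\Gamma]}\le\sum_a\Tr[\Pi_aL\Gamma L]=\Tr[\Delta L]=\frac{h(\mu)}{d^3}.
\]
Equality holds if the $\Pi_a$ are the eigenprojectors of $L$, because each fidelity is then the corresponding eigenvalue.

Harmonic means are concave, so $h$ is concave and symmetric, and hence Schur concave.
Since $\lambda\prec\sum_yq_y\mu_y$, we get $\sum_yq_yh(\mu_y)\le h(\lambda)$.
The bound is attained if the receiver embeds his half into $C$ and the sender measures $L$ for $\mu=\lambda$.
Finally, $h=1$ for product states and $h=d$ for $\Phi$. \qed
\end{proof}

For one wire, let $R=2k/(1+k^2)$ be the robustness of entanglement of $\ket{\Phi^k}$.
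Then $h=1+R^2$, and
\[
S_{\mathrm{LO}}(\Phi^k)=1+\frac9{1+2R^2}.
\]
At $R=0$ the optimal cut is simple.
The receiver prepares a random eigenstate of a random Pauli operator, and the sender measures the same operator.
The weight is $4$ if the two eigenvalues agree and $-2$ otherwise, for a cost of $10$.

\section{Comparison with Earlier Cuts}\label{sec:compare}
Table~\ref{tab:compare} evaluates the formulas above at two convenient values of $k$. No simulation is involved.
The value $k^2=4/19$ corresponds to $\ell=1/2$, $q=20/23$ and $F=9/10$ in Theorem~\ref{thm:qubit}.
The table includes probabilistic teleportation~\cite{Agrawal2002}, which succeeds with probability $2k^2/(1+k^2)$ per pair and discards the failed shots.

\begin{table}[h]
\centering
\caption{Factor in the number of shots, with classical communication and one copy of $\ket{\Phi^k}$ per wire. The last column gives the limit of the $n$-th root of the factor for $n$ wires.}\label{tab:compare}
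\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline
Method & One wire, $k^2=4/19$ & Per wire, $k=1/8$\\
\hline
Probabilistic teleportation~\cite{Agrawal2002} & $2.88$ & $32.5$\\
Compensation circuits~\cite{Bechtold2023} & $2.20$ & $6.29$\\
Optimal decomposition into channels~\cite{Bechtold2024a,Bechtold2024b} & $1.63$ & $2.58$\\
This work (optimal) & $368/243\approx1.51$ & $52/25=2.08$\\
\hline
\end{tabular}
\end{table}

The gain for one wire is modest, but it compounds over many wires.
Without communication, the factor for one wire falls from $16$ to a value between $10$ and $4$, depending on the entanglement.

\section{Related Work}\label{sec:related}
The closest results are those of Bechtold et al.~\cite{Bechtold2024a,Bechtold2024b}, which rest on virtual resource distillation~\cite{Yuan2024} and were later adapted to noisy interconnects~\cite{Bechtold2025}.
Their optimality statements concern the 1-norm of a decomposition into channels, and remain valid in that setting.
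Likewise, the bound of Brenner et al.~\cite{Brenner2023} without communication concerns the size of the weights rather than their second moment.
Takagi et al.~\cite{Takagi2024} defined a postselected form of virtual distillation, expected it to outperform the deterministic form, and left its detailed study open.
Theorem~\ref{thm:when} identifies when heralding helps in wire cutting.

Outcome-dependent weights are an established tool~\cite{Holmes2021,Zhao2023}.
Piveteau et al.~\cite{Piveteau2025} formalized them for circuit cutting, and Hu et al.~\cite{Hu2025} used outcome-dependent signs in entanglement-assisted cutting.
Both works charge a cut for the magnitude of its largest weight.
By the remark after Theorem~\ref{thm:qubit}, such an analysis cannot give the exponential saving of Corollary~\ref{cor:pairs}.
Choosing weights to minimize a variance is known from quantum estimation~\cite{DAriano2007} and error mitigation~\cite{Shtanko2026}.
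Here we also optimize over the measurement, across all LOCC protocols.

The measurements used for many wires come from entanglement concentration~\cite{Bennett1996,Lo2001}, whose error exponents were found by Hayashi et al.~\cite{Hayashi2003}.
For $W$ slightly above the entanglement entropy, heralded concentration followed by exact teleportation already reaches the exponent $g_2$, and our contribution there is the converse.
For larger $W$, including the setting of Corollary~\ref{cor:pairs}, neither that method nor the earlier cuts are optimal.
The quantity $M$ is essentially a truncated guessing moment, and the calculation of its exponent follows Ar\i kan~\cite{Arikan1996} and Merhav and Ar\i kan~\cite{Merhav1999}.

Harada et al.~\cite{Harada2025} reduce the cost of cutting by learning the downstream part of a tree-structured circuit.
Methods of this kind use structure that the black-box model of Theorem~\ref{thm:shots} excludes, so our lower bound does not apply to them.

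\section{Conclusion}\label{sec:conclusion}
We determined the number of shots that black-box wire cutting needs with any pure resource state and, for Schmidt rank at most $d$, also without classical communication.
The optimal cuts exploit the spread of the fidelity over the outcomes of a measurement, whereas earlier cuts use only its mean.
This lowers the overhead for every partially entangled pure qubit pair, and the saving grows exponentially with the number of wires.

For mixed resources we have the variational formula \eqref{eq:minimax} and an exact criterion for improvement, but no efficient way to compute $S$ in general.
Finding one is a natural next step.
The optimal shot overhead of general gate cuts with NME states, and the effect of noise in the local operations, also remain open.

\end{document}
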